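# Light Propagation in the Field of a Radiating Source beyond the First Post-Minkowskian Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

Closed formulas for the time delay of light passing a source of gravitational waves are known at first order in $G$. At second order, the coupling of the mass to a higher multipole has been integrated for a static quadrupole. We integrate this coupling for every mass and current multipole $l\ge2$, with arbitrary time dependence and with emitter and observer at finite distances. The calculation is linear in the wave amplitude. It rests on an identity, exact in the mass $M$, that reduces the delay in a perturbed Schwarzschild field to endpoint terms and a remainder proportional to $M$. At order $G^2$ the delay becomes a sum of local terms and single integrals of the multipole moments against explicit rational kernels. We bound the error by $(M/R)^2$ times the natural size of the signal, where $R$ is the radius of closest approach. The bound is uniform in the wave frequency and in the distances of the endpoints. For every $l$, the delay continues after a burst has ended, unlike its first-order counterpart. For a monochromatic quadrupole and endpoints at infinity, the first correction to the $b^{-2}$ law in the impact parameter is of order $b^{-6}$. We find its coefficient to all orders in $M$.

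## I. Introduction

### A. Historical Remarks

Sazhin [1] proposed timing a pulsar whose line of sight passes close to a binary. Damour and Esposito-Farèse [2] showed that the wave-zone contributions cancel along an infinite ray, leaving a deflection proportional to $b^{-3}$. Kopeikin, Schäfer, Gwinn and Eubanks [3] then integrated the ray equations in the retarded field of an arbitrary quadrupole, with both endpoints at finite distances. Their delay is a difference of two endpoint expressions.

This solution was extended to moving point masses [4] and to all time-dependent multipoles [5]. Helfer [6] developed a covariant treatment and applied its linearization to emitters near the source; see also [7]. These explicit solutions are linear in $G$.

Beyond linear order, the closest work is that of Zschocke [8], who obtained the monopole–quadrupole and quadrupole–quadrupole terms for a body with constant moments. His treatment of time-dependent multipoles is at 1.5 post-Newtonian order [9]. Rays crossing particular modes of a black hole have been studied by ray tracing [10] and by perturbative methods [11]. We know of no closed solution for the coupling of the mass to a multipole with general time dependence.

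### B. Scope of the Paper

We supply that solution. It includes the bending of the ray by the mass and the backscattering of the gravitational wave. The main results are the exact reduction (17), the closed formula (24) and its error bound (25). Terms quadratic in the moments with $l\ge1$ are not included.

Several tools come from earlier work. Retarded time was used as the integration variable in [3]. We use Hertz potentials [12], the Teukolsky equation [13], and the familiar hierarchy of radial derivatives of an outgoing field. First-order mass corrections to such fields go back to [14]. What is new is their integration along the ray.

Sections II and III describe the ray and the metric. Section IV proves the reduction, and Sec. V evaluates the remainder. Section VI treats observables and Sec. VII limiting cases. The appendices contain the metric reconstruction, the error estimates and a static check. We set $G=c=1$.

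## II. Equations of Light Propagation

Let $u$ be Schwarzschild retarded time and $x=1/r$. Outside the source,

$$
ds^2=x^{-2}\left(-A\,du^2+2\,du\,dx+d\Omega^2\right)+h_{\alpha\beta}\,dx^\alpha dx^\beta,\qquad A=x^2-2Mx^3. \tag{1}
$$

A prime denotes $\partial_x$ at fixed $u$.

Parametrize a nonradial background ray by $u$. Let $\mathbf n$ be the unit radial vector and write $d\mathbf n/du=v\,\mathbf e$, with $v>0$ and $|\mathbf e|=1$. The normal $\mathbf z=\mathbf n\times\mathbf e$ is constant.

If $k^\alpha$ is the affine tangent, the energy is $E=x^{-2}k^u(A-dx/du)$ and the angular momentum is $bE=x^{-2}k^uv$. Their conservation and the null condition give

$$
2\frac{dx}{du}=A-v^2,\qquad A+v^2=\frac{2v}{b},\qquad 2\frac{dv}{du}=A'v. \tag{2}
$$

Put $\zeta=\sqrt A/v$. Then $\zeta=\tan(\vartheta/2)$, where $\vartheta$ is the angle between the ray and $\mathbf n$ measured by a static observer. Equations (2) imply

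$$
v=\frac{2}{b(1+\zeta^2)},\qquad x\sqrt{1-2Mx}=\zeta v,\qquad du=-b\chi\,d\zeta,\qquad \chi=\frac{\sqrt{1-2Mx}}{1-3Mx}. \tag{3}
$$

The perturbed eikonal equation is $k^\alpha\partial_\alpha\delta S=\frac12h_{\alpha\beta}k^\alpha k^\beta$. The delay $\Delta=\delta S/E$ caused by $h$ between emission (0) and observation (1) is therefore

$$
\Delta=\frac b2\int_{u_0}^{u_1}x^2h_{\alpha\beta}\frac{dx^\alpha}{du}\frac{dx^\beta}{du}\,\frac{du}{v}. \tag{4}
$$

It is to be added to the Schwarzschild travel time.

## III. Metric Tensor and Multipole Moments

Fix $l\ge2$; different multipoles add. Define $\boldsymbol\mu=\mathbf e+i\mathbf z$ and

$$
L_s=2\partial_u+A\partial_x+sA',\qquad \kappa_s=(l-s)(l+s+1),\qquad
Y_s=\frac{l!\,(-v)^s}{(l+s)!}\,\boldsymbol\mu^{\otimes s}\otimes\mathbf n^{\otimes(l-s)}, \tag{5}
$$

with $0\le s\le l$ in $Y_s$. For a symmetric trace-free (STF) tensor $f$ of rank $l$, the product $fY_s$ means full contraction.

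In the outgoing radiation gauge, the perturbation derives from one complex STF tensor $Z(u,x)$. Appendix A shows that the quadratic form $x^2h_{\alpha\beta}(dx^\alpha/du)(dx^\beta/du)$ is the real part of

$$
\mathcal H=(xL_1P-2AP)\,Y_2+2v^2(xP-AZ)\,Y_1+v^4xZ\,Y_0,\qquad P=L_2Z, \tag{6}
$$

and that the field equation is

$$
P'=(\kappa_1+6Mx)Z. \tag{7}
$$

We normalize the solution at future null infinity by

$$
Z(u,0)=C_2\,\mathcal I^{(l-2)}(u),\qquad C_s=\frac{(l+s)!}{2^{s-1}\,l(l-1)\,l!\,(l-s)!}. \tag{8}
$$

Superscripts in parentheses denote time derivatives, and $2C_{s+1}=\kappa_sC_s$. The STF tensor $\mathcal I$ is smooth, and it and each of its derivatives are bounded in the past.

By (6), the leading strain is $h_{ee}=(2/l!\,r)\,\mathrm{Re}\,[\mathcal I^{(l)}\boldsymbol\mu^{2}\mathbf n^{l-2}]$. Hence

$$
\mathcal I^{(l)}_L=U_L-\frac{2il}{l+1}V_L,
$$

where $U_L$ and $V_L$ are the radiative mass and current moments [15]. Their relation to the source moments is given in [16]. For $M=0$, a real $\mathcal I$ is the usual mass moment.

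Set $Z_s=\partial_x^{s-2}Z$ and $W=Z_{l+1}$. Differentiating (7) with the rule $\partial_xL_s=L_{s+1}\partial_x+sA''$ gives, by induction for $s\ge3$,

$$
\begin{gathered}
L_sZ_s=\kappa_{s-1}Z_{s-1}+\delta_s,\qquad \delta_s=M(\alpha_s\,xZ_{s-1}+\beta_sZ_{s-2}),\\
\alpha_s=6(s^2-s-1),\qquad \beta_s=2(s^2-1)(s-3).
\end{gathered} \tag{9}
$$

Since $\beta_3=0$, no $Z_1$ is needed.

Appendix B constructs the retarded solution. Through first order in $M$ it is

$$
\hat W=MC_l\left[(l^2-4)\,\mathcal I(u)+(l+1)(2l+1)\int_0^\infty\frac{x\,\mathcal I(u-\sigma)\,d\sigma}{(1+\sigma x/2)^{2l+3}}\right], \tag{10}
$$

$$
\hat Z=\sum_{s=2}^lC_s\left[\mathcal I^{(l-s)}+M\gamma_s\,\mathcal I^{(l-s+1)}\right]\frac{x^{s-2}}{(s-2)!}+\int_0^x\frac{(x-\tilde x)^{l-2}}{(l-2)!}\,\hat W(u,\tilde x)\,d\tilde x, \tag{11}
$$

where $\gamma_s=\sum_{p=3}^{s-1}4p(p^2-4)/(\kappa_p\kappa_{p-1})$. The $\tilde x$ integration of the kernel in (10) gives a rational function of $x$ and $\sigma$, because its partial fractions contain no simple pole.

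## IV. Method of Integration

### A. Differential Identities

Along the exact background ray, define

$$
\mathcal DF=2v\,\frac{d}{du}\frac Fv=2\frac{dF}{du}-A'F .
$$

We have $d\mathbf n/du=v(\boldsymbol\mu+\bar{\boldsymbol\mu})/2$ and $d\boldsymbol\mu/du=-v\mathbf n$. Inside an STF contraction, $\boldsymbol\mu\otimes\bar{\boldsymbol\mu}$ may be replaced by $-\mathbf n\otimes\mathbf n$. With (2), it follows for any $f(u,x)$ and $1\le s\le l$ that

$$
\begin{aligned}
\mathcal D(fY_s)&=(L_{s-1}f-v^2f')\,Y_s+v^2f\,Y_{s-1}-\kappa_sf\,Y_{s+1},\\
\mathcal D(v^2F)&=v^2(\mathcal D+2A')F .
\end{aligned} \tag{12}
$$

Terms multiplied by $\kappa_l=0$ are omitted throughout.

Introduce

$$
\begin{aligned}
B_sf&=v^2\left[xf'+(s-1)f\right]-(s+1)Af,\\
\mathcal O_s[f]&=(B_sf)\,Y_s+\kappa_s\,xf\,Y_{s+1},\\
\mathcal N_s[f]&=v^2\left\{(B_sf)\,Y_{s-1}+\kappa_{s-1}\,xf\,Y_s\right\}.
\end{aligned} \tag{13}
$$

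For every $f$ and $2\le s\le l$,

$$
\mathcal D\,\mathcal O_s[f]=\mathcal O_s[L_sf]-\kappa_s\mathcal O_{s+1}[f]+\mathcal N_s[f]-\mathcal N_{s+1}[f']. \tag{14}
$$

To prove this, put $g=xf'+(s-1)f$ and expand the left side with (12). The following coefficients are the same on both sides:

| Term | Coefficient |
|---|---|
| $Y_{s-1}$ | $v^2B_sf$ |
| $Y_{s+1}$ | $\kappa_s\left[xL_sf+(s+2)Af-v^2(2xf'+sf)\right]$ |
| $Y_{s+2}$ | $-\kappa_s\kappa_{s+1}xf$ |
| $v^0Y_s$ | $-(s+1)AL_sf$ |
| $v^4Y_s$ | $-g'$ |

Only $v^2Y_s$ remains. Its coefficients on the left and right are, respectively,

$$
(s+1)(Af)'+L_{s+1}g+\kappa_sxf,\qquad x(L_sf)'+(s-1)L_sf+\kappa_{s-1}xf+(s+2)Af' .
$$

Their difference is $s(2A'-xA''-2x)f$, which vanishes for $A=x^2-2Mx^3$. This proves (14).

### B. Exact Reduction of the Delay

Put $f=Z_s$ in (14) and sum over $s$. The $\mathcal N$ terms telescope, and (9) combines the others:

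$$
\mathcal D\sum_{s=2}^l\mathcal O_s[Z_s]=\mathcal O_2[P]+\mathcal N_2[Z]+\mathcal R,\qquad
\mathcal R=\sum_{s=3}^l\mathcal O_s[\delta_s]-\mathcal N_{l+1}[W]. \tag{15}
$$

Two further applications of (12) give

$$
\begin{aligned}
\mathcal O_2[P]+\mathcal D(xPY_2)&=(xL_1P-2AP)Y_2+v^2xP\,Y_1,\\
\mathcal N_2[Z]+\mathcal D(v^2xZY_1)&=v^2(xP-2AZ)Y_1+v^4xZ\,Y_0 .
\end{aligned}
$$

The right sides add up to (6). Thus $\mathcal H=\mathcal D\mathcal G-\mathcal R$, where

$$
\mathcal G[Z]=xP\,Y_2+v^2xZ\,Y_1+\sum_{s=2}^l\mathcal O_s[Z_s]. \tag{16}
$$

Substitution in (4) yields

$$
\boxed{\;\Delta=\mathrm{Re}\left[\frac bv\,\mathcal G\right]_0^1-\frac b2\,\mathrm{Re}\int_{u_0}^{u_1}\mathcal R\,\frac{du}{v}\;} \tag{17}
$$

This holds to all orders in $M$ on any nonradial ray segment in the vacuum exterior, however strongly bent. For $M=0$ both $\delta_s$ and $W$ vanish, and we recover the endpoint form of the first-order solutions [3,5].

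## V. The Delay at Second Order

### A. The Comparison Line

Consider a point of the ray with data $(u,b,\zeta,\mathbf n,\mathbf e)$. Let $R$ be the smallest radius reached when the ray is traced back from this point. We assume that $R\ge4M$ and that the region $r\ge R$ is vacuum.

Let $T$ be the delay accumulated from past infinity, so that $\Delta=T_1-T_0$. The endpoint term in (17) vanishes at past infinity, because $b\mathcal G/v$ is a bounded quantity times $bv=2/(1+\zeta^2)$.

Since $\mathcal R=O(M)$, its integral can be evaluated at leading order on a straight line. We choose the line with the same data at the given point. Define

$$
\mathbf k=\mathbf n\cos\vartheta+\mathbf e\sin\vartheta,\qquad \mathbf d=\mathbf n\sin\vartheta-\mathbf e\cos\vartheta,\qquad \mathbf m=-\mathbf d+i\mathbf z .
$$

Here $\mathbf k$ is the direction of propagation and $\mathbf d$ is the unit impact vector. The line is described, for $y\ge\zeta$, by

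$$
\begin{gathered}
u_y=u-b(y-\zeta),\qquad v=\frac{2}{b(1+y^2)},\qquad x=yv,\\
\mathbf n=\frac{(1-y^2)\mathbf k+2y\,\mathbf d}{1+y^2},\qquad
\boldsymbol\mu=\frac{\mathbf m+2y\,\mathbf k-y^2\bar{\mathbf m}}{1+y^2}.
\end{gathered} \tag{18}
$$

### B. The Instantaneous Part of the Remainder

Insert the $M=0$ part of (11) in $\delta_s$, and keep the first term of (10). Their contribution to $-\frac b2\int\mathcal R\,du/v$ is

$$
H_1=-\frac{Mb^3}{4}\sum_{p=2}^lC_p\int_\zeta^\infty(1+y^2)\,\mathcal I^{(l-p)}(u_y)\,Q_p\,dy . \tag{19}
$$

With $a=p-s+2$, the kernels are

$$
\begin{aligned}
Q_p={}&\sum_{s=3}^{\min(l,\,p+2)}\frac{a\alpha_s+\beta_s}{a!}\,x^a\left\{\left[(p+1)v^2-(s+1)x^2\right]Y_s+\kappa_sx\,Y_{s+1}\right\}\\
&-\delta_{pl}\,(l^2-4)\,v^2\left[lv^2-(l+2)x^2\right]Y_l ,
\end{aligned} \tag{20}
$$

where $\delta_{pl}$ is the Kronecker symbol. By (18) they are rational in $y$. For the quadrupole, $H_1=0$.

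### C. The Backscattered Part of the Remainder

Let $w$ be the integral term of (10). It contributes the double integral $H_2=\frac b2\int\mathcal N_{l+1}[w]\,du/v$. One integration can be done for arbitrary $\mathcal I$.

Label the point of the line by $\eta=v/x\in(0,1/\zeta)$, and label the argument of the moment by $u_y$, with $y>1/\eta$. Then

$$
du=\frac{b\,d\eta}{\eta^2},\qquad \frac1x+\frac\sigma2=\frac b2(\eta+y),\qquad
\frac{Y_l}{x^{2l}}=\frac{l!}{(2l)!}\left(-\frac b2\right)^l\boldsymbol\nu^{\otimes l},
$$

where $\boldsymbol\nu=\eta^2\mathbf m+2\eta\,\mathbf k-\bar{\mathbf m}$. In these variables

$$
x^{2l+2}w=M(l+1)(2l+1)\,C_l\,b\left(\frac2b\right)^{2l+3}\int_{1/\eta}^\infty\frac{\mathcal I(u_y)\,dy}{(\eta+y)^{2l+3}} .
$$

At fixed $u$ and $\sigma$, the operator $x\partial_x$ acts on this kernel as $-(\eta+\eta^{-1})\partial_\eta$. Using $2v/b=x^2+v^2$, we find

$$
\frac{b}{2v}\,\mathcal N_{l+1}[w]=-\eta^2\,\frac{Y_l}{x^{2l}}\,(l+2+\eta\partial_\eta)\left(x^{2l+2}w\right),
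$$

where $\partial_\eta$ acts on the kernel only.

The double integral converges absolutely. Exchanging the integrations gives

$$
H_2=\frac{\Lambda_lM}{b^{l+1}}\int_\zeta^\infty dy\int_{1/y}^{1/\zeta}d\eta\;\mathcal I(u_y)\boldsymbol\nu^{\otimes l}\,\frac{(l+1)\eta-(l+2)y}{(\eta+y)^{2l+4}},\qquad
\Lambda_l=(-1)^l\,\frac{16(l+1)(2l+1)}{l(l-1)} . \tag{21}
$$

Define components by $\mathcal I\boldsymbol\nu^{\otimes l}=\sum_{j=0}^{2l}\mathcal I_{[j]}\eta^j$ and substitute $\rho=y/\eta$. The result is

$$
H_2=\frac{\Lambda_lM}{b^{l+1}}\sum_{j=0}^{2l}\int_\zeta^\infty\mathcal I_{[j]}(u_y)\,y^{\,j-2l-2}\left[F_j(y^2)-F_j(\zeta y)\right]dy . \tag{22}
$$

Here $F_j$ is the primitive of $\rho^{2l+1-j}[l+1-(l+2)\rho]/(1+\rho)^{2l+4}$ that vanishes at zero. It is rational:

$$
\begin{gathered}
F_j(\rho)=\frac1{(1+\rho)^{2l+3}}\left[\frac{(l+1)\,\rho^{2l+2-j}}{2l+2-j}+c_j\sum_{i=2l+3-j}^{2l+3}\binom{2l+3}{i}\rho^i\right],\\
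c_j=(j-l-1)\,\frac{j!\,(2l+1-j)!}{(2l+2)!}.
\end{gathered} \tag{23}
$$

### D. The Closed Formula and Its Accuracy

Collecting the terms, the delay through order $G^2M\mathcal I$ is $\hat T_1-\hat T_0$, where

$$
\boxed{\;\hat T=\mathrm{Re}\left\{\frac bv\,\mathcal G[\hat Z]+H_1+H_2\right\}\;} \tag{24}
$$

The first term is evaluated with the exact $x$, $v$, $\mathbf n$ and $\boldsymbol\mu$ of the endpoint.

Appendix B proves that, for $R\ge4M$,

$$
\boxed{\;|T-\hat T|\le K_l\left(\frac MR\right)^2\|\mathcal I\|,\qquad \|\mathcal I\|=\sum_{s=2}^lR^{-s}\sup_{\tilde u\le u}\left|\mathcal I^{(l-s)}(\tilde u)\right|\;} \tag{25}
$$

The constant $K_l$ depends only on $l$. The same bound holds after applying $b\partial_b$, $\zeta\partial_\zeta$ or an infinitesimal rotation of the frame to $T-\hat T$. It holds for $\partial_u(T-\hat T)$ with $\|\dot{\mathcal I}\|$ on the right.

In particular, neither $M\omega$, for a wave frequency $\omega$, nor the lensing parameter $Mr/b^2$ has to be small. This uniformity comes from using radiative moments and the endpoint data of the exact Schwarzschild ray.

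## VI. Observable Effects

### A. Time Delay

Suppose the emission and observation events are displaced by $\delta x_0^\alpha$ and $\delta x_1^\alpha$. Away from conjugate points, they remain connected by a light ray when

$$
(k_\alpha\delta x^\alpha)_1-(k_\alpha\delta x^\alpha)_0+E\Delta=0. \tag{26}
$$

Under a gauge transformation, the change of (4) cancels that of the displacements. For a fixed emission event and an observer at fixed spatial coordinates, the arrival time changes by $\Delta$. The motion and clock rates of particular emitters and observers enter through the displacements, as discussed in [3,6].

### B. Frequency Shift and Deflection

Take an emitter at fixed spatial coordinates with constant coordinate frequency $E$. Propagation changes the received wave covector by

$$
\delta k_\alpha=E\,\frac{\partial\Delta}{\partial x_1^\alpha}. \tag{27}
$$

The time component gives $\delta E/E=-\partial_u\Delta$, which is obtained from (24) by replacing $\mathcal I$ with $-\dot{\mathcal I}$. The transverse components give the deflection, after projection on the observer's tetrad.

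By the chain rule, (27) involves only the Jacobian of the Schwarzschild ray and the derivatives listed after (25). Thus (24) also determines these effects at second order, with controlled error.

## VII. Discussion

Subscripts below denote contractions, as in $\mathcal I_{\mu n}=\mathcal I_{ab}\mu^an^b$.

### A. Case 1. Quadrupole at Finite Distances

For $l=2$, Eqs. (11) and (16) become

$$
\hat Z=3\mathcal I(u)+6M\int_0^\infty\left[1-\frac{1+3\sigma x}{(1+\sigma x/2)^6}\right]\mathcal I(u-\sigma)\,\frac{d\sigma}{\sigma^2},
$$

$$
\frac bv\,\mathcal G=\frac{bv}{12}\left[xL_2Z+v^2(xZ)'-3AZ\right]_{\mu\mu}-\frac{bxv^2}{3}Z_{\mu n}. \tag{28}
$$

The only other contribution is (22), with $\Lambda_2=120$ and

$$
(\mathcal I_{[4]},\dots,\mathcal I_{[0]})=(\mathcal I_{mm},\ 4\mathcal I_{mk},\ 6\mathcal I_{kk},\ -4\mathcal I_{\bar mk},\ \mathcal I_{\bar m\bar m}).
$$

At $M=0$ this reduces to

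$$
T=\mathrm{Re}\left[\tfrac12v^2\,\mathcal I_{\mu\mu}+x\cos^2(\vartheta/2)\,\dot{\mathcal I}_{\mu\mu}-bxv^2\,\mathcal I_{\mu n}\right].
$$

For a distant observer at fixed $b$, the first term gives the $b^{-2}$ delay of [3]. At fixed $\vartheta$ and large $r$, the second gives their large-impact-parameter formula.

### B. Case 2. Both Endpoints at Infinity

Now $\zeta=0$, the vectors $\mathbf k$ and $\mathbf d$ refer to the outgoing asymptote, and $u$ is the retarded time of arrival. For the quadrupole,

$$
\Delta=\frac2{b^2}\,\mathrm{Re}\,\mathcal I_{mm}(u)+\frac{4M}{b^3}\,\mathrm{Re}\int_0^\infty\frac{\mathcal K(y)\,dy}{(1+y^2)^7}+O\!\left(\frac{M^2}{b^4}\sup|\mathcal I|\right), \tag{29}
$$

where, with all moments taken at $u-by$,

$$
\begin{aligned}
\mathcal K={}&y^2(45+35y^2+35y^4+21y^6+7y^8+y^{10})\,\mathcal I_{mm}+120y^3\,\mathcal I_{mk}\\
&+3y^4(45-21y^2-7y^4-y^6)\,\mathcal I_{kk}\\
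&-8y^5(9-7y^2-y^4)\,\mathcal I_{\bar mk}+15y^6(1-y^2)\,\mathcal I_{\bar m\bar m}.
\end{aligned}
$$

The first-order term samples two components of a mass quadrupole at one instant. The second-order term depends on the history of all five.

The dependence on history occurs for every $l$. Let $\mathcal I$ be $f(u)$ times the STF part of $\mathbf k^{\otimes l}$, with $f$ real and of compact support. The endpoint term then vanishes exactly, and the only nonzero component is $\mathcal I_{[l]}=2^lf$.

Each $Q_p$ has degree $p+4$ in $(x,v)$ and contains at least three factors of $v$. After integration by parts, the kernel of $H_1$ is therefore $O(y^{-l-5})$. The kernel of $H_2$ is asymptotic to $c_l\,y^{-l-2}$, with $c_l\ne0$. At a late time $\sigma$ after the burst,

$$
\hat T=\frac{2^l\Lambda_lc_l\,M}{\sigma^{l+2}}\int f\,du+O(\sigma^{-l-3}). \tag{30}
$$

Such a source gives no signal at first order and a persistent one at second order. No formula local in the moments can therefore replace the integrals in (24).

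### C. Case 3. Impact Parameter Large Compared with the Wavelength

Keep both endpoints at infinity. Let $l=2$ and $\mathcal I\propto e^{-i\omega u}$, and let $b\to\infty$ at fixed $M$ and $\omega\ne0$. We work directly from the exact formula (17).

The endpoint term is exactly $2\,\mathrm{Re}\,\mathcal I_{mm}/b^2$. The bounded solution of (7) has a termwise differentiable asymptotic series at $x=0$ [17], so it is smooth there. From $L_3W=30MxZ$ we get

$$
W=\frac{45Mx\,\mathcal I}{-i\omega}+O(x^2).
$$

With $\sigma$ the retarded time before arrival, the remainder in (17) is the real part of

$$
\frac b{24}\int_0^\infty v^3\left[v^2(xW'+2W)-4AW\right]_{\mu\mu}d\sigma=b^{-5}\int_0^\infty e^{i\omega\sigma}\phi(\sigma/b)\,d\sigma,
$$

which defines $\phi$. Near $\sigma=0$ we have $v\to2/b$ and $x=2\sigma/b^2+O(\sigma^2)$. Hence $\phi(0)=0$, and the slope of $\phi$ at zero is $360M\mathcal I_{mm}(u)/(-i\omega)$.

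The ray equations (2) are polynomial, and $x,v=O(1/(b+\sigma))$ by Appendix B. Thus $\phi$ and its first three derivatives are bounded and integrable, uniformly in $b$. Three integrations by parts give

$$
\Delta=\mathrm{Re}\left\{\left[\frac2{b^2}-\frac{360\,iM}{\omega^3b^6}\right]\mathcal I_{mm}(u)\right\}+O(b^{-7}). \tag{31}
$$

No expansion in $M\omega$ has been made. In terms of the outgoing data, the orders $b^{-3}$, $b^{-4}$ and $b^{-5}$ are absent to all orders in the mass.

## VIII. Conclusions

The reduction of the delay to endpoint terms in [3,5] is the $M=0$ case of an exact identity on the Schwarzschild background. The remainder can be integrated in closed form at order $G^2$ for every radiative multipole, with an error bound uniform in frequency and distance. It makes the signal depend on the history of the source and on components that are invisible at first order.

The new terms are small for $R\gg M$, so they leave the pessimistic detection estimates of [3] intact. The spin–multipole couplings and the terms quadratic in the wave amplitude, including energy loss and memory, are also of order $G^2$. They lie outside the present calculation and are not covered by (25).

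## Appendix A: Reconstruction of the Metric

We use the following result [12], specialized to Schwarzschild. Let $\Psi$ solve the vacuum Teukolsky equation of spin weight $-2$ in the Kinnersley tetrad. Then the real part of

$$
h=r^{-2}du^2\,D^2\Psi+du\,\varpi\left(2\partial_r-\frac4r\right)D\Psi+r^2\varpi^2\left(\partial_r+\frac1r\right)\left(\partial_r-\frac3r\right)\Psi
$$

solves the linearized vacuum equations. Here $\varpi=d\theta+i\sin\theta\,d\varphi$, the derivative $\partial_r$ is at fixed $u$, and $D=\partial_\theta+(i/\sin\theta)\partial_\varphi-s\cot\theta$ on spin weight $s$.

For $\Psi=r^3\Phi$ of angular degree $l$, the metric and the Teukolsky equation read

$$
x^2h=x\,du^2D^2\Phi-2\,du\,\varpi\,D(x\Phi'-\Phi)+\varpi^2(x\Phi''-2\Phi'),\qquad L_{-1}\Phi'=(\kappa_1+6Mx)\Phi .
$$

Time reversal is an isometry of the background. It acts by

$$
du\to-\lambda/A,\qquad \partial_x\to A^{-1}L_0,\qquad L_0\to A\partial_x,\qquad\text{where }\lambda=A\,du-2\,dx .
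$$

Apply it, take the complex conjugate, and write the potential as $A^2Z\,\mathsf y_2$. Here $\mathsf y_s$ is $Y_s/v^s$ formed with $\boldsymbol\mu=\mathbf e_\theta+i\mathbf e_\varphi$. The radial factors of $\Phi,\Phi',\Phi''$ become $A^2Z,\ AP,\ L_1P$, and the Teukolsky equation becomes (7).

From $\bar D\mathbf n=\bar{\boldsymbol\mu}$, $\bar D\boldsymbol\mu=-2\mathbf n$ and tracelessness, we get $\bar D\mathsf y_s=\mathsf y_{s-1}$. Therefore

$$
x^2h=\mathrm{Re}\left[(xL_1P-2AP)\,\mathsf y_2\,\bar\varpi^2+2(xP-AZ)\,\mathsf y_1\,\bar\varpi\lambda+xZ\,\mathsf y_0\,\lambda^2\right].
$$

This expression is invariant under rotations of the angular dyad. With the dyad $(\mathbf e,\mathbf z)$, the tangent $dx^\alpha/du$ has $\bar\varpi=v$ and $\lambda=v^2$. This gives (6).

## Appendix B: The Retarded Solution and the Error Bound

Choose units with $R=1$, so that $x\le1$ and $M\le1/4$. Write $N=\|\mathcal I\|$. The constants in all $O$-estimates depend only on $l$.

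**1. Inversion of $L_s$.** We have $L_s=A^{-s}L_0A^s$, and $L_0=2\,d/du$ along ingoing radial rays. The solution of $L_sf=g$ with $A^sf\to0$ at past null infinity is

$$
f=\frac12\int_0^\infty\left[\frac{A(\tilde x)}{A(x)}\right]^sg(u-\sigma,\tilde x)\,d\sigma,\qquad \frac{d}{d\sigma}\frac1{\tilde x}=\frac{1-2M\tilde x}{2},\qquad \tilde x(0)=x. \tag{B1}
$$

Uniformly in $\sigma$, $\tilde x=x(1+\sigma x/2)^{-1}[1+O(M)]$.

Let $s\ge3$ and $a\in\{1,0,-1\}$. If $|g|\le x^a$, then $f=O(x^{a-1})$. If also $|xg'|\le x^a$, setting $M=0$ in (B1) changes $f$ by $O(Mx^{a-1})$. Neither estimate uses a time derivative of $g$.

**2. Construction of the field.** Define $q_2=C_2\mathcal I^{(l-2)}$. For $3\le s\le l+1$, solve

$$
2\dot q_s=\kappa_{s-1}q_{s-1}+M\beta_sq_{s-2}
$$

without integration constants. Each $q_s$ is a finite sum of terms $M^j\mathcal I^{(l-s+j)}$, with derivative orders between $0$ and $l-2$. For $s=l+1$ this uses $\kappa_l=0$. Up to $O(M^2N)$,

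$$
q_s=C_s\left[\mathcal I^{(l-s)}+M\gamma_s\mathcal I^{(l-s+1)}\right]\quad(s\le l),\qquad q_{l+1}=M(l^2-4)\,C_l\,\mathcal I .
$$

Set $W=q_{l+1}+w$ and $Z_s=q_s+\int_0^xZ_{s+1}\,dx$ for $s\le l$. Equation (9) at $s=l+1$ becomes

$$
L_{l+1}w=M\alpha_{l+1}\,xZ_l+M\beta_{l+1}\int_0^xZ_l\,dx-(l+1)A'q_{l+1}. \tag{B2}
$$

Inverting with (B1) gives a Volterra equation, because $w$ enters $Z_l$ only through $\int_0^xw\,dx$. The $n$th term of its iteration is bounded by $KMN(KMx)^n/n!$, with $K$ depending only on $l$. There is thus a unique bounded solution, and $W=O(MN)$.

The same construction applies to every time derivative. Equation (B2) then shows that $w$ is smooth for $x>0$ and that each $x^{2j}\partial_x^jw$ is bounded.

By construction, the $(l-2)$th $x$-derivative of (7) holds everywhere, and its lower derivatives hold at $x=0$. Hence (7) itself holds. The solution depends only on the past of $\mathcal I$.

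**3. Expansion of the field.** Since $Z_l=C_l\mathcal I+O(MN)$, the right side of (B2) is

$$
2M(l+1)(2l+1)\,C_l\,x\,\mathcal I+O(M^2Nx).
$$

Step 1 then gives (10) and (11), with $Z_s-\hat Z_s=O(M^2N)$ for $s\le l+1$.

By (10), $(x\partial_x)^j\hat W=O(MN)$ for $j\le3$. Apply step 1 to (9) at $s=l+2$ with $a=0$, and then at $s=l+3$ with $a=-1$. The boundary conditions hold by step 2. We obtain

$$
x^j\partial_x^j(W-\hat W)=O(M^2N),\qquad j=0,1,2. \tag{B3}
$$

Finally, $P=2\dot q_2+\int_0^x(\kappa_1+6Mx)Z\,dx$, and its first term is reproduced exactly. Hence $P-L_2\hat Z$ and its $x$-derivative are $O(M^2N)$.

**4. Comparison of the rays.** Compare the exact ray and the line (18) at the same retarded time $u-\sigma$. Let $\tilde\zeta$ be the exact parameter and $y=\zeta+\sigma/b$. By (3),

$$
\sigma=b\int_\zeta^{\tilde\zeta}\chi\,d\zeta,\qquad 1\le\chi\le1+O(M). \tag{B4}
$$

Thus $\ln(\tilde\zeta/y)=O(M)$. The values of $\ln x$ and $\ln v$ on the two curves therefore differ by $O(M)$. So do the swept angles, $\int2\chi\,d\zeta/(1+\zeta^2)$.

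Also $b\sqrt{1+\zeta^2}\ge R=1$. For $\zeta\le1$ the ray has passed periapsis and $b\ge R$. For $\zeta>1$ we have $R=r$, and the inequality follows from (3). Since $A+v^2=4/[b^2(1+\tilde\zeta^2)]$, both curves satisfy

$$
x,\ v=O\big(1/(1+\sigma)\big).
$$

The coefficients of the fields in $b\mathcal G/v$ are consequently bounded. By step 3, the endpoint error is $O(M^2N)$.

Each term of $b\mathcal R/v$ is a product of four factors:

- the factor $bv\le2$;
- a monomial in $(x,v)$ of degree at least three;
- a polynomial in $\mathbf n$ and $\boldsymbol\mu$;
- one of the fields $\delta_s$, $x\delta_s'$, $W$, $xW'$.

Replacing the last factor by its first-order value changes it by $O(M^2N)$. That value and its first two $x\partial_x$ derivatives are $O(MN)$. Replacing the ray by the line, and $A$ by $x^2$, therefore costs a further factor $O(M)$.

The total error in the integrand is $O\big(M^2N(1+\sigma)^{-3}\big)$. Integration proves (25).

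**5. Derivatives.** Rotations and $\partial_u$ act on $\mathcal I$, so their bounds follow from (25) itself.

By (3), the derivatives of $\ln x$ and $\chi$ with respect to $\ln b$ and $\ln\zeta$ differ from their flat values by $O(M)$. Differentiating (B4) at fixed $\sigma$ gives

$$
b\,\partial_b\tilde\zeta=-(\tilde\zeta-\zeta)[1+O(M)],\qquad \partial_\zeta\tilde\zeta=1+O(M).
$$

Hence the $b\partial_b$ and $\zeta\partial_\zeta$ derivatives of $\ln x$, $\ln v$ and the swept angle are bounded, and they agree on the two curves up to $O(M)$. Each such derivative applies at most one more $x\partial_x$ to a field, which step 3 controls. Step 4 then applies unchanged.

## Appendix C: Comparison with the Static Solution

For a constant real quadrupole $I$, the integrals in (29) are beta functions. They give

$$
\Delta=\frac{2(I_{dd}-I_{zz})}{b^2}-\frac{8M}{b^3}I_{dk}+\frac{15\pi M}{64\,b^3}\left(31I_{dd}+19I_{kk}\right). \tag{C1}
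$$

This can be obtained independently in the Regge–Wheeler gauge [18]. Put $\mathcal U=(2l-1)!!\,I_Ln^L/l!$. Through first order in $M$, the decaying static even-parity solution is

$$
H_0^{\rm RW}=H_2^{\rm RW}=2\,\mathcal U x^{l+1}\left[1+(l+1)Mx\right],\qquad K^{\rm RW}=H_0^{\rm RW}-\frac{4M\,\mathcal Ux^{l+2}}{l+2}.
$$

With $\psi$ measured from periapsis, Eq. (4) becomes

$$
\Delta=\frac2b\int\mathcal U\,x^{l-1}\left[1+(l+3)Mx-\frac{Mb^2x^3}{l+2}\right]d\psi,\qquad bx=\cos\psi+\frac Mb\left(2-\cos^2\psi\right). \tag{C2}
$$

For $l=2$ this gives the first and third terms of (C1) in the periapsis frame. Rotating through $2M/b$ to the outgoing frame supplies the second term.

The term $H_1$ first contributes at $l=3$. For $I=\mathrm{Re}\,(\mathbf d+i\mathbf k)^{\otimes3}$, Eqs. (19) and (22) give

$$
H_1=\frac{275\pi M}{192\,b^4},\qquad H_2=\frac{175\pi M}{192\,b^4}.
$$

Their sum, $75\pi M/(32b^4)$, equals the order-$M$ term of (C2).
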